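\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,natbib,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eProof}{\hspace*{.1in}\hfill $\blacksquare$}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\begin{center}
{\LARGE Staffing and Co-sourcing under Arrival Rate Uncertainty:\\[4pt]
An Elementary Proof of Asymptotic Optimality}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill

\noindent
A call center hires its agents before it learns its arrival rate, and can later pay a vendor to
take individual calls. Ko\c{c}a\u{g}a, Armony and Ward showed that, when the forecast error has the
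order of the square root of the mean rate $\lambda$, square root safety staffing with threshold
outsourcing comes within $o(\sqrt{\lambda})$ of the minimum cost. Their proof builds on an earlier
analysis of a diffusion control problem, together with coupling arguments and properties of the
Erlang loss function.

We give a short, self-contained proof of their theorem, under the same hypotheses. Flow balance
turns the operating cost into the stationary mean of one piecewise linear function, which is the
same for all routing policies. Choosing a threshold then amounts to choosing where to stop a
running average. Beyond the balance equations of a birth and death process, the proof needs only
Riemann sums, one derivative, Fatou's lemma and dominated convergence.

\noindent\hrulefill

\section{Introduction}

Agents in a call center are scheduled days ahead, on the basis of a forecast. If demand turns out
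to be low, the firm pays for idle time, and if it turns out to be high, callers wait and some give
up. Co-sourcing limits the second risk, because the firm may pass a call to an outside vendor for
a fee. The staffing decision should anticipate how this option will be used.

\citet{KAW}, henceforth KAW, model this situation as an $M/M/N+M$ queue with admission control and
random arrival rate $\lambda+X\sqrt{\lambda}$. Their main result, Theorem~2 of that paper, gives an
explicit staffing level and an explicit outsourcing threshold whose cost exceeds the minimum by
$o(\sqrt{\lambda})$. The proof has three ingredients. The problem with a known arrival rate is
taken from \citet[Proposition~4.1 and Theorem~5.2]{KW}, who treat it through a diffusion control
problem. The limit is exchanged with the expectation over $X$ by a comparison with a loss system,
the subadditivity theorem of \citet{SW}, and Erlang~B asymptotics. Finally, an optimal staffing
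coefficient is shown to exist by two propositions and four claims, which use couplings, a Gaussian
tail inequality and the implicit function theorem.

The question for this paper is how little is needed to prove the theorem. We use none of the
results just listed, and replace the three ingredients as follows.

\begin{itemize}
\item The \emph{control problem} is solved by a cost identity. Up to a constant, the cost of any
routing policy is $E[h(Y)]$, where $Y$ is the number of customers minus the number of agents and
$h$ is a fixed function. Every stationary distribution is a mixture of those of threshold
policies, so only thresholds need to be studied, and their costs are ratios of Riemann sums. No
value function or process limit appears.
\item The \emph{exchange of limits} follows from one second moment bound. It controls the tails of
the Riemann sums, and it also dominates the cost as a function of $X$.
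\item The \emph{existence} of an optimal staffing coefficient needs no separate argument. It
follows from comparing the upper and lower bounds on the optimal cost.
\end{itemize}

After a review of earlier work, Section~\ref{sec:model} sets up the model.
Section~\ref{sec:exact} states the facts that hold for a system of fixed size, and
Section~\ref{sec:asym} states the limit results, ending with the main theorem.
Section~\ref{sec:concl} concludes. Complete proofs are in the electronic companion (EC) that
follows the references.

\medskip
\noindent{\bf Literature Review}

Square root staffing is analyzed in the many-server regime of \citet{HW}, which \citet{GMR}
extend to impatient customers; the limiting density used below is the one from their model.
\citet{BMR} justify the rule by cost minimization, and \citet{BRZ} study staffing with a random
arrival rate and no outsourcing. For a known rate, the trade-off between rejection and abandonment
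is solved by \citet{KW} for the long-run average cost, and by \citet{WM} for a random finite
horizon and more general primitives.

The two works closest to our method are \citet{JLS} and \citet{SBJL}. The first expresses the
stationary distribution of a controlled many-server queue through products of admission
probabilities, and replaces sums by integrals using Euler--Maclaurin summation. The second
maximizes the stationary mean of a revenue function, shows that threshold policies are optimal in
the limit, and derives an equation for the best threshold. Our Lemmas~\ref{lem:limit}
and~\ref{lem:best} follow the same ideas, and the equality of marginal and average cost in
Lemma~\ref{lem:best} is the counterpart of their threshold equation. Both papers take the arrival
rate as known. We need only the leading term, for which Riemann sums suffice.

The other tools also have precedents. Optimizing a threshold directly from the stationary
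distribution goes back to \citet{Naor}. Our mixture argument is an explicit form of the principle
that randomized policies mix the state frequencies of deterministic ones \citep{Derman}. Moment
bounds from a quadratic test function are standard; see \citet{BDF} for the uncontrolled
$M/M/N+M$ queue. The theorem and the policy are due to KAW, and the limiting cost and the
threshold equation are due to \citet{KW}. We also keep the outer scheme of KAW, in which dominated
convergence gives the upper bound, while flow balance and Fatou's lemma give the lower bound. Our
contribution is the short route through these elements.

\section{Model Description}\label{sec:model}

The model is that of KAW. The number of agents $N\in\{0,1,\ldots\}$ is fixed first. A random
arrival rate $\Lambda$ then takes a value $l\ge0$, and the manager, knowing $l$, selects a routing
policy from the set $\Pi$ of sequences $\pi=(\pi_n)_{n\ge0}$ in $[0,1]$. A call that finds $n$
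customers present is kept with probability $\pi_n$ and is outsourced otherwise. Arrivals are
Poisson, service times are exponential with rate $1$, and patience times are exponential with rate
$\gamma>0$. Write $y^{\pm}=\max(\pm y,0)$. The number in system is a birth and death process with
birth rates $l\pi_n$ and death rates
\[
\mu_n=N+d(n-N),\qquad\text{where } d(y):=\gamma y^+-y^- .
\]
Its stationary distribution $\theta$ satisfies
\begin{equation}\label{eq:balance}
l\pi_n\theta_n=\mu_{n+1}\theta_{n+1},\qquad\text{so that}\qquad
\theta_n\propto\rho_n\prod_{i=0}^{n-1}\pi_i,\qquad \rho_n:=\prod_{i=1}^n\frac{l}{\mu_i}.
\end{equation}
Since $\mu_n\to\infty$, all moments of $\theta$ are finite. We write $E_\pi$ for expectation when
the state $n$ has distribution $\theta$, and put $Y:=n-N$. A plain $E$ refers to the random arrival
rate.

An agent costs $c$ per unit time, an outsourced call costs $p$, and an abandonment costs $a$. As
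in KAW, $0<c<\min(a,p)$, and both cases $a>p$ and $a\le p$ are allowed. The long-run average
operating cost and its infimum are
\[
z_\pi(N,l):=p\,l\,E_\pi[1-\pi_n]+a\gamma E_\pi[Y^+],\qquad
z^{\opt}(N,l):=\inf_{\pi\in\Pi}z_\pi(N,l).
\]
An admissible policy $u$ consists of a staffing level $N$ and a routing policy that depends
measurably on $l$. Its cost is $\C(u):=cN+E[z_\pi(N,\Lambda)]$, which is at least
\begin{equation}\label{eq:opt}
\C^{\opt}:=\min_{N\ge0}\big\{cN+E[z^{\opt}(N,\Lambda)]\big\}.
\end{equation}
The minimum is attained because $cN\to\infty$. A waiting cost $w$ per customer and unit time adds
$wE_\pi[Y^+]$ to $z_\pi$, so it is covered by replacing $a$ with $a+w/\gamma$.

\section{Exact Analysis}\label{sec:exact}

For $T\in[0,\infty]$, the threshold policy $\tau(T)$ has $\pi_n=1$ if $n<T$ and $\pi_n=0$
otherwise; in particular $\tau(T)=\tau(\lceil T\rceil)$. For $T\in\{0,1,\ldots,\infty\}$, its
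stationary distribution is proportional to $\rho_n\mathbf 1\{n\le T\}$. Define
\begin{equation}\label{eq:h}
h(y):=a\gamma y^+-p\,d(y)=p\,y^-+(a-p)\gamma\,y^+ .
\end{equation}
To interpret $h$, suppose the firm pays $p$ for every arriving call and is refunded $p$ for every
departure from its own system. An idle agent then forgoes refunds at rate $p$, and a waiting
customer has net cost rate $(a-p)\gamma$. The routing decisions no longer appear in the accounts.

\begin{proposition}\label{prop:exact} (Consequences of the balance equations.)
Fix $N$ and $l$.
\begin{enumerate}[(i)]
\item Every $\pi\in\Pi$ satisfies
\[
z_\pi(N,l)=p(l-N)+E_\pi[h(Y)]\qquad\text{and}\qquad z_\pi(N,l)\ge\min(a,p)\,(l-N).
\]
\item $z^{\opt}(N,l)=\inf\{z_{\tau(T)}(N,l):T=N,N+1,\ldots,\infty\}$.
\item Let $K:=\max(1,1/\gamma)$. For every $T\ge N$,
\[
\big(E_{\tau(T)}[Y^2]\big)^{1/2}\le K\big(|l-N|+\sqrt l\,\big).
\]
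\end{enumerate}
\end{proposition}

\noindent Part (ii) also shows that $z^{\opt}(N,\cdot)$ is measurable, being a countable infimum of
continuous functions.

\section{Asymptotic Analysis}\label{sec:asym}

Let $X$ satisfy $E|X|<\infty$ and $E[X]=0$. The system with index $\lambda\ge1$ has arrival rate
\[
\Lambda^\lambda=l^\lambda(X),\qquad l^\lambda(x):=(\lambda+x\sqrt\lambda)^+ .
\]
KAW assume that the rate is non-negative, in which case the positive part has no effect. Including
it lets $X$ be unbounded below. In either case $E[\Lambda^\lambda]\ge\lambda$ and
$|l^\lambda(x)-\lambda|\le|x|\sqrt\lambda$.

\subsection{The Optimality Criterion}

A policy $\mathbf u$ now specifies an admissible policy for each $\lambda$. Denote its cost in
system $\lambda$ by $\C^\lambda(\mathbf u)$, denote the minimum \eqref{eq:opt} by
$\C^{\lambda,\opt}$, and put
\[
\hat\C^\lambda(\mathbf u):=\frac{\C^\lambda(\mathbf u)-c\lambda}{\sqrt\lambda},\qquad
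\hat\C^{\lambda,\opt}:=\frac{\C^{\lambda,\opt}-c\lambda}{\sqrt\lambda}.
\]

\begin{definition} (Asymptotic optimality.)
We call $\mathbf u^\star$ asymptotically optimal if
$\limsup_{\lambda\to\infty}\hat\C^\lambda(\mathbf u^\star)$ is finite and does not exceed
$\liminf_{\lambda\to\infty}\hat\C^\lambda(\mathbf u)$ for any admissible $\mathbf u$.
\end{definition}

\subsection{The Limiting Cost of Square Root Staffing with Threshold Routing}

For $m\in\R$ and $t\in[0,\infty]$, define
\begin{equation}\label{eq:zhat}
f_m(y):=\exp\Big(-\int_0^y(m+d(v))\,dv\Big),\qquad
\hat z(m,t):=-pm+\frac{\int_{-\infty}^t h(y)f_m(y)\,dy}{\int_{-\infty}^t f_m(y)\,dy}.
\end{equation}
The function $f_m$ has Gaussian tails, so $\hat z$ is finite and continuous on
$\R\times[0,\infty]$.

\begin{remark} (Agreement with the formula of KAW.)
Since $f_m'=-(m+d)f_m$, we have $\int_{-\infty}^t(m+d)f_m=-f_m(t)$. By \eqref{eq:h}, therefore,
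\[
\hat z(m,t)=\frac{pf_m(t)+a\gamma\int_0^t yf_m(y)\,dy}{\int_{-\infty}^t f_m(y)\,dy}
=\frac{p\,\phi(\eta)+a\big[\phi(\xi)-\phi(\eta)+\xi(\Phi(\xi)-\Phi(\eta))\big]}
{\phi(\xi)\Phi(m)/\phi(m)+(\Phi(\eta)-\Phi(\xi))/\sqrt\gamma},
\]
where $\phi$ and $\Phi$ are the standard normal density and distribution function,
$\xi=m/\sqrt\gamma$ and $\eta=\xi+\sqrt\gamma\,t$. The second equality uses
$f_m(y)=\phi(m+y)/\phi(m)$ for $y\le0$ and $f_m(y)=\phi(\xi+\sqrt\gamma\,y)/\phi(\xi)$ for $y\ge0$.
This is the function $\hat z$ of KAW, as displayed in the proof of their Lemma~1. (The statement of
that lemma has $\phi(m/\gamma)$ once in place of $\phi(m/\sqrt\gamma)$.)
\end{remark}

We begin with a deterministic arrival rate.

\begin{lemma}\label{lem:limit} (Limit of threshold costs.)
Let $\lambda\to\infty$ along a sequence, and let $N$, $l$ and $T\in\{N,N+1,\ldots,\infty\}$ depend
on $\lambda$ in such a way that
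\[
\frac l\lambda\to1,\qquad\frac{N-l}{\sqrt\lambda}\to m\in\R,\qquad
\frac{T-N}{\sqrt\lambda}\to t\in[0,\infty].
\]
Then $z_{\tau(T)}(N,l)/\sqrt\lambda\to\hat z(m,t)$.
\end{lemma}

Averaging over $X$ gives the cost convergence theorem of KAW.

\begin{theorem}\label{thm:conv} (Convergence of the expected cost.)
Let $\beta\in\R$ and let $\hat T:\R\to[0,\infty]$ be measurable. Suppose that $\mathbf u$ staffs
$N^\lambda=\lambda+\beta\sqrt\lambda+o(\sqrt\lambda)$ agents and, when $X=x$, uses the threshold
$N^\lambda+\hat T(x)\sqrt{l^\lambda(x)}$, read as $\infty$ if $\hat T(x)=\infty$. Then
\[
\hat\C^\lambda(\mathbf u)\to c\beta+E\big[\hat z(\beta-X,\hat T(X))\big]<\infty .
\]
\end{theorem}

\subsection{The Policy and Its Asymptotic Optimality}

By \eqref{eq:zhat}, $\hat z(m,t)+pm$ is a running average of $h$. It decreases in $t$ for as long
as $h(t)$ is below it, and this identifies the best threshold.

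\begin{lemma}\label{lem:best} (The best limiting threshold.)
If $a>p$, the equation
\begin{equation}\label{eq:T}
(a-p)\gamma\,t-\hat z(m,t)=pm
\end{equation}
has exactly one solution $t=\hat T^\star(m)$ in $[0,\infty)$. If $a\le p$, put
$\hat T^\star(m):=\infty$. In both cases $\hat T^\star$ is measurable, and
\[
\hat z^\star(m):=\hat z(m,\hat T^\star(m))=\min_{t\in[0,\infty]}\hat z(m,t).
\]
\end{lemma}

For $\beta\in\R$, let $\mathbf u_\beta$ be the policy that takes $N^\lambda$ to be a non-negative
integer nearest to $\lambda+\beta\sqrt\lambda$ and, when $X=x$, uses the threshold
$N^\lambda+\hat T^\star(\beta-x)\sqrt{l^\lambda(x)}$. By Theorem~\ref{thm:conv},
\begin{equation}\label{eq:J}
\hat\C^\lambda(\mathbf u_\beta)\to J(\beta):=c\beta+E[\hat z^\star(\beta-X)]<\infty .
\end{equation}
The policy of KAW is $\mathbf u_{\beta^\star}$, where $\beta^\star$ minimizes $J$. The following
statement is their Theorem~2, together with the existence of $\beta^\star$ (their Proposition~4).

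\begin{theorem}\label{thm:main} (Asymptotic optimality.)
The function $J$ attains its infimum $\hat\C^\star$ on $\R$. For any minimizer $\beta^\star$, the
policy $\mathbf u^\star:=\mathbf u_{\beta^\star}$ is asymptotically optimal: every admissible
$\mathbf u$ satisfies
\[
\liminf_{\lambda\to\infty}\hat\C^\lambda(\mathbf u)\ \ge\ \hat\C^\star
=\lim_{\lambda\to\infty}\hat\C^\lambda(\mathbf u^\star).
\]
Moreover, $\big(\C^\lambda(\mathbf u^\star)-\C^{\lambda,\opt}\big)/\sqrt\lambda\to0$ as
$\lambda\to\infty$.
\end{theorem}

\section{Conclusions}\label{sec:concl}

The asymptotic optimality of square root staffing with threshold outsourcing can be read from the
stationary distribution of the queue. The key step is to charge for idleness and waiting in place
of outsourcing and abandonment. After that, the routing policy affects the cost only through the
distribution of the state, and the set of attainable distributions is explicit.

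The argument depends on the birth and death structure, so it does not cover general service times
or several agent pools. Like the original proof, it gives no rate of convergence. It also does not
explain the good performance that KAW observe numerically when the forecast error is much larger
than $\sqrt\lambda$.

\begin{thebibliography}{99}

\bibitem[Bassamboo et~al.(2010)]{BRZ}
Bassamboo, A., R.S. Randhawa, A. Zeevi. 2010. Capacity sizing under parameter uncertainty: Safety
staffing principles revisited. {\it Management Science} {\bf 56}(10) 1668--1686.

\bibitem[Borst et~al.(2004)]{BMR}
Borst, S., A. Mandelbaum, M.I. Reiman. 2004. Dimensioning large call centers.
{\it Operations Research} {\bf 52}(1) 17--34.

\bibitem[Braverman et~al.(2016)]{BDF}
Braverman, A., J.G. Dai, J. Feng. 2016. Stein's method for steady-state diffusion approximations:
An introduction through the Erlang-A and Erlang-C models. {\it Stochastic Systems} {\bf 6}(2)
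301--366.

\bibitem[Derman(1970)]{Derman}
Derman, C. 1970. {\it Finite State Markovian Decision Processes}. Academic Press.

\bibitem[Garnett et~al.(2002)]{GMR}
Garnett, O., A. Mandelbaum, M. Reiman. 2002. Designing a call center with impatient customers.
{\it Manufacturing \& Service Operations Management} {\bf 4}(3) 208--227.

\bibitem[Halfin and Whitt(1981)]{HW}
Halfin, S., W. Whitt. 1981. Heavy-traffic limits for queues with many exponential servers.
{\it Operations Research} {\bf 29}(3) 567--588.

\bibitem[Janssen et~al.(2013)]{JLS}
Janssen, A.J.E.M., J.S.H. van Leeuwaarden, J. Sanders. 2013. Scaled control in the QED regime.
arXiv:1307.1361.

\bibitem[Ko\c{c}a\u{g}a et~al.(2015)]{KAW}
Ko\c{c}a\u{g}a, Y.L., M. Armony, A.R. Ward. 2015. Staffing call centers with uncertain arrival
rates and co-sourcing. {\it Production and Operations Management} {\bf 24}(7) 1101--1117.
Statement numbers refer to arXiv:1404.2938 (April 2014).

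\bibitem[Ko\c{c}a\u{g}a and Ward(2010)]{KW}
Ko\c{c}a\u{g}a, Y.L., A.R. Ward. 2010. Admission control for a multi-server queue with
abandonment. {\it Queueing Systems} {\bf 65}(3) 275--323.

\bibitem[Naor(1969)]{Naor}
Naor, P. 1969. The regulation of queue size by levying tolls. {\it Econometrica} {\bf 37}(1)
15--24.

\bibitem[Sanders et~al.(2017)]{SBJL}
Sanders, J., S.C. Borst, A.J.E.M. Janssen, J.S.H. van Leeuwaarden. 2017. Optimal admission control
for many-server systems with QED-driven revenues. {\it Stochastic Systems} {\bf 7}(2) 315--341.

\bibitem[Smith and Whitt(1981)]{SW}
Smith, D.R., W. Whitt. 1981. Resource sharing for efficiency in traffic systems.
{\it Bell System Technical Journal} {\bf 60} 39--55.

\bibitem[Weerasinghe and Mandelbaum(2013)]{WM}
Weerasinghe, A., A. Mandelbaum. 2013. Abandonment versus blocking in many-server queues:
Asymptotic optimality in the QED regime. {\it Queueing Systems} {\bf 75} 279--337.

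\end{thebibliography}

\newpage
\appendix
\begin{center}
{\LARGE\bf Electronic Companion}
\end{center}

\noindent The results are proved in the order in which they were stated.

\section{Proofs}

\noindent{\bf Proof of Proposition~\ref{prop:exact}:}

\smallskip
\noindent{\bf Proof of part (i):}
Summing \eqref{eq:balance} over $n$ and using $\mu_0=0$ gives
$lE_\pi[\pi_n]=E_\pi[\mu_n]=N+E_\pi[d(Y)]$. The outsourcing rate is therefore
\[
lE_\pi[1-\pi_n]=l-N-E_\pi[d(Y)],
\]
and the identity follows from \eqref{eq:h}. Adding the abandonment rate $\gamma E_\pi[Y^+]$ to this
display gives $l-N+E_\pi[Y^-]\ge l-N$. Both rates are non-negative, and each is charged at least
$\min(a,p)$, which proves the inequality.

\smallskip
\noindent{\bf Proof of part (ii):}
Given $\pi$, the products $r_n:=\pi_0\cdots\pi_{n-1}$ are non-increasing, with $r_0=1$. Put
$q_T:=r_T-r_{T+1}\ge0$ for finite $T$, and $q_\infty:=\lim_n r_n$. Then
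\[
\theta_n\propto\rho_nr_n=\sum_{T\in\{0,1,\ldots,\infty\}}q_T\,\rho_n\mathbf 1\{n\le T\},
\]
so $\theta$ is a convex combination of the stationary distributions of the policies $\tau(T)$. By
part (i), $z_\pi$ is the same convex combination of the costs $z_{\tau(T)}$, and hence
$z_\pi\ge\inf_Tz_{\tau(T)}$. Thresholds below $N$ can be omitted. Indeed, raising the threshold
from $T<N$ to $N$ keeps the weights $\rho_0,\ldots,\rho_T$ and adds the states $T+1,\ldots,N$, at
which $h(n-N)=p(N-n)$ is smaller than at any of $0,\ldots,T$. So $z_{\tau(N)}\le z_{\tau(T)}$.

\smallskip
\noindent{\bf Proof of part (iii):}
Let $\pi=\tau(T)$ with $T\ge N$. Multiply the balance equation in \eqref{eq:balance} by $n+1-N$ and
sum over $n$. Since $\pi_n=1$ whenever $Y<0$,
\[
E_\pi\big[(N+d(Y))Y\big]=lE_\pi\big[\pi_n(Y+1)\big]\le lE_\pi[Y+1].
\]
Put $\sigma:=(E_\pi[Y^2])^{1/2}<\infty$. Because $y\,d(y)\ge y^2/K$,
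\[
\sigma^2/K\le E_\pi[Yd(Y)]\le l+(l-N)E_\pi[Y]\le l+|l-N|\,\sigma .
\]
Hence $\sigma\le K|l-N|+\sqrt{Kl}\le K(|l-N|+\sqrt l\,)$. \eProof

\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:limit}:}
Put $s:=\sqrt\lambda$ and $\hat Y:=Y/s$. The functions $h$ and $d$ are positively homogeneous. By
Proposition~\ref{prop:exact}(i), it suffices to show that $E_{\tau(T)}[h(\hat Y)]$ converges to the
ratio of integrals in \eqref{eq:zhat}.

Fix $M>0$. For large $\lambda$ we have $N\ge Ms+1$. Since $\mu_{N+j}-l=N-l+s\,d(j/s)$ and
$l/s^2\to1$,
\[
\log\frac{\rho_{N+j}}{\rho_{N+j-1}}=-\log\Big(1+\frac{\mu_{N+j}-l}{l}\Big)
=-\frac{m+d(j/s)+o(1)}{s},
\]
uniformly over integers $|j|\le Ms$. Summing over $j$ between $0$ and $k$ produces a Riemann sum
for the integral that defines $f_m$. Thus $\rho_{N+k}/\rho_N=f_m(k/s)(1+o(1))$, uniformly over
$|k|\le Ms$. Let $A:=\{|\hat Y|\le M\}$. With sums over $-Ms\le k\le\min(Ms,T-N)$, Riemann sums
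again give
\begin{equation}\label{eq:riemann}
E_{\tau(T)}[h(\hat Y)\mid A]
=\frac{s^{-1}\sum_kh(k/s)\,\rho_{N+k}/\rho_N}{s^{-1}\sum_k\rho_{N+k}/\rho_N}
\ \to\ \frac{\int_{-M}^{\min(M,t)}h(y)f_m(y)\,dy}{\int_{-M}^{\min(M,t)}f_m(y)\,dy}.
\end{equation}

By Proposition~\ref{prop:exact}(iii), the second moments of $\hat Y$, and so those of
$h(\hat Y)$, are bounded in $\lambda$. The Cauchy--Schwarz and Chebyshev inequalities yield, for
large $M$ and uniformly in $\lambda$,
\[
\big|E_{\tau(T)}[h(\hat Y)\mid A]-E_{\tau(T)}[h(\hat Y)]\big|
=\frac{|\mathrm{Cov}(h(\hat Y),\mathbf 1_A)|}{P(A)}
\le\Big(E_{\tau(T)}[h(\hat Y)^2]\,\frac{P(A^c)}{P(A)}\Big)^{1/2}=\mathcal O(1/M).
\]
Letting $M\to\infty$ in \eqref{eq:riemann} completes the proof. \eProof

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:conv}:}
Let $Z^\lambda(x)$ be the operating cost of $\mathbf u$ when $X=x$, divided by $\sqrt\lambda$. For
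each $x$, Lemma~\ref{lem:limit}, applied with the threshold rounded up, gives
$Z^\lambda(x)\to\hat z(\beta-x,\hat T(x))$. For large $\lambda$ and all $x$,
\[
|l^\lambda(x)-N^\lambda|\le(1+|\beta|+|x|)\sqrt\lambda\qquad\text{and}\qquad
\sqrt{l^\lambda(x)}\le(1+|x|)\sqrt\lambda .
\]
Since $|h(y)|$ is at most a constant times $|y|$, parts (i) and (iii) of
Proposition~\ref{prop:exact} give $0\le Z^\lambda(x)\le K'(1+|x|)$, with $K'$ independent of $x$
and $\lambda$. As $E|X|<\infty$, dominated convergence applies to
$\hat\C^\lambda(\mathbf u)=c(N^\lambda-\lambda)/\sqrt\lambda+E[Z^\lambda(X)]$. \eProof

\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:best}:}
Fix $m$. For $t\in[0,\infty)$, put $F(t):=\int_{-\infty}^tf_m(y)\,dy$ and
\[
G(t):=\int_{-\infty}^t\big(h(t)-h(y)\big)f_m(y)\,dy
=F(t)\big[(a-p)\gamma\,t-\hat z(m,t)-pm\big].
\]
The zeros of $G$ are the solutions of \eqref{eq:T}. We have $G(0)<0$, because $h(0)=0$ and $h>0$
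on $(-\infty,0)$. For $t>0$,
\[
G'(t)=(a-p)\gamma F(t)\qquad\text{and}\qquad
\frac{\partial\hat z}{\partial t}(m,t)=\frac{f_m(t)\,G(t)}{F(t)^2}.
\]
If $a\le p$, then $G$ stays negative, so $\hat z(m,\cdot)$ is smallest at $t=\infty$. If $a>p$,
then $G'\ge(a-p)\gamma F(0)>0$, so $G$ has exactly one zero. It changes sign there from negative to
positive, and $\hat z(m,\cdot)$ is smallest at that point.

Finally, $\hat z^\star$ is the infimum over rational $t$ of the continuous functions
$\hat z(\cdot,t)$, so it is measurable. When $a>p$, so is
$\hat T^\star(m)=(\hat z^\star(m)+pm)/((a-p)\gamma)$. \eProof

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Since $\hat\C^{\lambda,\opt}\le\hat\C^\lambda(\mathbf u_\beta)$ for every $\beta$, \eqref{eq:J}
gives
\begin{equation}\label{eq:upper}
\limsup_{\lambda\to\infty}\hat\C^{\lambda,\opt}\le\inf_{\beta\in\R}J(\beta)<\infty .
\end{equation}

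\noindent{\bf The matching lower bound.}
Let $N^\lambda=\lambda+\beta^\lambda\sqrt\lambda$ attain the minimum in \eqref{eq:opt}, and put
$Z^\lambda(x):=z^{\opt}(N^\lambda,l^\lambda(x))/\sqrt\lambda\ge0$. The inequality in
Proposition~\ref{prop:exact}(i) and $E[\Lambda^\lambda]\ge\lambda$ give
$E[Z^\lambda(X)]\ge-\min(a,p)\beta^\lambda$. Therefore
\[
\hat\C^{\lambda,\opt}=c\beta^\lambda+E[Z^\lambda(X)]
\ge\max\big\{c\beta^\lambda,\ (c-\min(a,p))\beta^\lambda\big\}.
\]
Because $0<c<\min(a,p)$, it follows from \eqref{eq:upper} that $\beta^\lambda$ stays bounded as
$\lambda\to\infty$. Choose a sequence $\lambda_i\to\infty$ along which $\hat\C^{\lambda,\opt}$
tends to its lower limit and $\beta^\lambda$ tends to some $\beta_0\in\R$.

Fix $x$. By Proposition~\ref{prop:exact}(ii), for each $\lambda_i$ there is a threshold
$T_i\in\{N^{\lambda_i},N^{\lambda_i}+1,\ldots,\infty\}$ whose operating cost is within $1$ of
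$z^{\opt}(N^{\lambda_i},l^{\lambda_i}(x))$. Every subsequence has a further subsequence along which
$(T_i-N^{\lambda_i})/\sqrt{\lambda_i}$ converges to some $t\in[0,\infty]$. Along it,
Lemmas~\ref{lem:limit} and~\ref{lem:best} give
$Z^{\lambda_i}(x)\to\hat z(\beta_0-x,t)\ge\hat z^\star(\beta_0-x)$. Hence
$\liminf_iZ^{\lambda_i}(x)\ge\hat z^\star(\beta_0-x)$ for every $x$, and Fatou's lemma yields
\begin{equation}\label{eq:lower}
\liminf_{\lambda\to\infty}\hat\C^{\lambda,\opt}\ge c\beta_0+E[\hat z^\star(\beta_0-X)]=J(\beta_0).
\end{equation}

\noindent{\bf Comparison of the two bounds.}
Together, \eqref{eq:upper} and \eqref{eq:lower} show that $\beta_0$ minimizes $J$ and that
$\hat\C^{\lambda,\opt}\to\hat\C^\star$. Every admissible $\mathbf u$ has
$\hat\C^\lambda(\mathbf u)\ge\hat\C^{\lambda,\opt}$, so
$\liminf_{\lambda\to\infty}\hat\C^\lambda(\mathbf u)\ge\hat\C^\star$. For any minimizer
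$\beta^\star$, \eqref{eq:J} gives $\hat\C^\lambda(\mathbf u^\star)\to\hat\C^\star$, and consequently
\[
\frac{\C^\lambda(\mathbf u^\star)-\C^{\lambda,\opt}}{\sqrt\lambda}
=\hat\C^\lambda(\mathbf u^\star)-\hat\C^{\lambda,\opt}\to0 .
\]
\eProof

\end{document}
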